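# A short proof of the Letzter–Stokman centralizer theorem for Macdonald operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Letzter and Stokman proved that the Weyl group invariant difference operators commuting with a Macdonald operator are exactly Cherednik's commuting operators, and that the Harish-Chandra map identifies them with the invariant Laurent polynomials. Their proof is a reduction to rank one with several case distinctions. We give a proof that consists of one elementary lemma, applied twice. It treats all root systems (including the Koornwinder case) and all complex multiplicities at once, and it uses no formula for the Macdonald operator. The same proof works for every nonconstant Cherednik operator and for arbitrary rational coefficients.

## 1. Introduction

Cherednik [Ch], and Noumi [N] in the Koornwinder case, attached to each Weyl group invariant Laurent polynomial $p$ an invariant $q$-difference operator $D_p$. These operators commute, and the Macdonald operators are among them. The main theorem of Letzter and Stokman [LS, Theorem 3.15] says that every invariant difference operator commuting with one Macdonald operator is some $D_p$.

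The theorem holds for all values of the multiplicities. This includes the special values at which additional, non-invariant commuting operators exist [ES, Cha].

**The known proof.** The only earlier proof I know is that of [LS], modelled on the differential case [HS]. It first shows that the Harish-Chandra map $\gamma$ is injective on the centralizer. The main work is then to show that the image is invariant under each simple reflection. This requires:

- the explicit form of the Macdonald operators [LS, 2.13, 2.14, 2.18];
- constant term maps along the walls of a chamber, and their values on the coefficients [LS, 3.5–3.8];
- enlarged lattices that split off a rank one factor [LS, 3.9, 3.10];
- a lemma that uses the classification of root systems [LS, 3.12];
- a three-case computation of the rank one limits in terms of $q$-ultraspherical and Askey–Wilson operators [LS, 3.11, 3.13];
- an inductive determination of the centralizers of these limits [LS, 3.14].

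**What is new.** We remove all of these steps. In their place we observe that a highest shift of an invariant operator is dominant, and that for an operator in the centralizer this shift survives under $\gamma$. The second assertion follows from the same lemma that gives the injectivity of $\gamma$, applied to the highest term alone.

The whole argument is in §3. It uses three standard properties of the operators $D_p$, which we prove in §4 from textbook facts. No result of [LS] is assumed. We also obtain two extensions:

- the Macdonald operator may be replaced by $D_h$ for any nonconstant $h$ (Theorem 1);
- the coefficients may be arbitrary rational functions (Theorem 2).

**Credit.** Our lemma is a general form of the injectivity argument in [LS, Proposition 3.1]. Comparing the highest terms of commuting operators is classical; for difference operators in rank one see [FV] and [LS, Proposition 3.14]. Letzter [L] determined the image of a Harish-Chandra map for quantum symmetric spaces by comparing its possible highest terms with those of a known subalgebra. We follow the same general strategy.

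## 2. Setting and statement

The setting is that of [LS] and [M, (1.4.1)–(1.4.3)].

### Roots

Let $R$ be a reduced irreducible root system spanning a Euclidean space $V$ of dimension $n$, with positive roots $R^+$ and Weyl group $W_0$. Fix a root system $\Sigma$ and lattices $L,L'$ in one of the following ways, where $P$ denotes the weight lattice.

| case | $\Sigma$ | $L$ | $L'$ |
|---|---|---|---|
| a | $R$ | $P(R)$ | $P(R^\vee)$ |
| b | $R^\vee$ | $P(R^\vee)$ | $P(R^\vee)$ |
| c ($R=C_n$) | $R^\vee$ | $\mathbb Z^n$ | $\mathbb Z^n$ |

We will not need to distinguish these cases. Let $Q_+\subset L$ be the monoid generated by the positive roots of $\Sigma$.

For $u,v\in V$ write $u\le v$ if $v-u$ is a nonnegative real combination of positive roots. If $\mu$ is dominant, every point of the convex hull of $W_0\mu$ is $\le\mu$. A maximal element $\lambda$ of a $W_0$-stable set is dominant, because $\langle\lambda,\alpha\rangle<0$ with $\alpha\in R^+$ would give $s_\alpha\lambda>\lambda$.

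Let $A'=\mathbb C[L']$, with basis $\xi^\lambda$, and let $A_0'=(A')^{W_0}$. The *exponents* of $p\in A'$ are the $\lambda$ for which $\xi^\lambda$ occurs in $p$. Put $m_\mu=\sum_{\lambda\in W_0\mu}\xi^\lambda$.

### Difference operators

Fix $0<q<1$ and an arbitrary complex multiplicity label $k$. The label determines nonzero numbers $\tau_i,\tau_i'$ for $0\le i\le n$, and a vector $\rho=\rho_{k'}\in V_{\mathbb C}$; see [LS, §§2.3–2.4]. Their values play no role below.

Let $\mathcal Q$ be the fraction field of $\mathbb C[L]=\bigoplus_{x\in L}\mathbb Cz^x$. The group $W=W_0\ltimes t(L')$ acts on $V$, where $t(\lambda)$ is translation by $\lambda$. It acts on $\mathcal Q$ by
$$w(z^x)=z^{wx}\quad(w\in W_0),\qquad t(\lambda)(z^x)=q^{-\langle\lambda,x\rangle}z^x .$$

Let $\mathcal R\subset\mathcal Q$ be the algebra generated by the functions $(1-rz^\alpha)^{-1}$ with $r\in\mathbb C$ and $\alpha\in\Sigma$. By geometric series, each $f\in\mathcal R$ expands as a formal power series in the $z^{-x}$, $x\in Q_+$. Write $\operatorname{ct}(f)$ for its constant term.

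Let $\mathbb D$ be the algebra of finite sums
$$D=\sum_{\lambda\in L'}f_\lambda\,t(\lambda),\qquad f_\lambda\in\mathcal R .$$
The *shifts* of $D$ are the $\lambda$ with $f_\lambda\neq0$. The group $W_0$ acts on $\mathbb D$ by conjugation, and the shifts of an invariant operator form a $W_0$-stable set. The *Harish-Chandra map* is
$$\gamma:\mathbb D\to A',\qquad \gamma(D)=\sum_\lambda \operatorname{ct}(f_\lambda)\,q^{\langle\rho,\lambda\rangle}\xi^\lambda .$$
It is an algebra homomorphism, since $\operatorname{ct}$ is multiplicative and translation invariant.

### Cherednik's operators

Let $a_0,\dots,a_n$ be the simple affine roots, let $s_0,\dots,s_n$ be their reflections, and let $\Omega\subset W$ be the group of elements of length zero. With the convention $z^{x+r}=q^rz^x$ for real constants $r$, put
$$T_i=\tau_i+c_i\,(s_i-1),\qquad c_i=\frac{(1-\tau_i\tau_i'z^{a_i})(1+\tau_i\tau_i'^{-1}z^{a_i})}{\tau_i(1-z^{2a_i})}\in\mathcal R\setminus\{0\}.$$
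We quote three textbook results, all of which are also quoted in [LS].

1. *The basic representation* [M, (4.3.10)]. The $T_i$ and $\Omega$ satisfy the relations of the extended affine Hecke algebra. In particular $T_i^{-1}=T_i-\tau_i+\tau_i^{-1}$, and $T_w=\omega T_{i_1}\cdots T_{i_\ell}$ does not depend on the reduced expression $w=\omega s_{i_1}\cdots s_{i_\ell}$.

2. *Bernstein's elements* [M, §§3.2, 4.2]. For $\lambda\in L'$ put $Y^\lambda=T_{t(\eta)}^{-1}T_{t(\eta+\lambda)}$, where $\eta\in L'$ is such that $\eta$ and $\eta+\lambda$ are dominant. Then $\xi^\lambda\mapsto Y^\lambda$ is a well defined homomorphism $p\mapsto p(Y)$. For $p\in A_0'$, the element $p(Y)$ commutes with every $T_i$.

3. *Triangularity* [M, (4.6.13)]. For dominant $\nu\in L$ put $M_\nu=\sum_{x\in W_0\nu}z^x$. For $p\in A_0'$,
$$p(Y)M_\nu\in p(-\nu-\rho)M_\nu+\operatorname{span}\{M_{\nu'}:0\ne\nu-\nu'\in Q_+\},$$
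where $p$ is evaluated by $\xi^\lambda(u)=q^{\langle\lambda,u\rangle}$.

Define a linear map $\beta$ by $\beta(f\,t(\lambda)w)=f\,t(\lambda)$ for $f\in\mathcal R$ and $w\in W_0$. Equivalently, $\beta(fw)=f\,t(w(0))$ for all $w\in W$. Put
$$D_p=\beta(p(Y))\quad(p\in A_0'),\qquad D_\mu=D_{m_\mu}.$$
The *Macdonald operators* are the $D_\pi$ with $0\ne\pi\in L'$ minuscule or quasi-minuscule.

We use only the following standard properties, proved in §4.

- **(F1)** The map $p\mapsto D_p$ is an algebra homomorphism $A_0'\to\mathbb D^{W_0}$.
- **(F2)** $\gamma(D_p)=p$.
- **(F3)** For dominant $\mu\in L'$, every shift of $D_\mu$ is $\le\mu$.

### The theorem

**Theorem 1.** *Let $h\in A_0'$ be nonconstant, and let $\mathcal C$ be the centralizer of $D_h$ in $\mathbb D^{W_0}$. Then $\mathcal C=\{D_p:p\in A_0'\}$, and both maps*
$$\gamma:\mathcal C\longrightarrow A_0',\qquad \beta:A_0'(Y)\longrightarrow\mathcal C$$
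*are algebra isomorphisms.*

Taking $h=m_\pi$ with $\pi$ minuscule or quasi-minuscule gives both parts of [LS, Theorem 3.15].

## 3. The proof

**Lemma.** *Suppose that $0\ne D\in\mathbb D$ commutes with a family of operators $E\in\mathbb D$, and that the exponents of the $\gamma(E)$ together span $V$. Then $\gamma(D)\neq0$.*

*Proof.* Expand
$$D=\sum_{x\in Q_+}z^{-x}d_x,\qquad E=\sum_{x\in Q_+}z^{-x}e_x,$$
where $d_x$ and $e_x$ lie in the commutative domain $\mathbb C[t(L')]$. Choose $x$ of least height with $d_x\neq0$. The $z^{-x}$-part of the equation $ED=DE$ is $e_0z^{-x}d_x=z^{-x}d_xe_0$. Writing $e_0=\sum_\mu b_\mu t(\mu)$, this becomes
$$\Big(\sum_\mu b_\mu\big(q^{\langle\mu,x\rangle}-1\big)t(\mu)\Big)\,d_x=0 .$$
Hence $\langle\mu,x\rangle=0$ whenever $b_\mu\ne0$, that is, for every exponent $\mu$ of $\gamma(E)$. As $E$ varies these exponents span $V$, so $x=0$. Thus $d_0\neq0$, which means $\gamma(D)\ne0$. ∎

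**Proof of Theorem 1.** By (F1), every $D_p$ lies in $\mathcal C$. Conversely, let $D\in\mathcal C$. For dominant $\mu$, the only dominant exponent of $\gamma(D_\mu)=m_\mu$ is $\mu$. After subtracting a linear combination of the $D_\mu$, we may therefore assume that
$$\gamma(D)\text{ has no dominant exponent.}\tag{$*$}$$
We show that $D=0$.

*Step 1: $D$ commutes with every $D_\mu$.* The commutator $[D,D_\mu]$ commutes with $D_h$. It is killed by $\gamma$, because $A'$ is commutative. The exponents of $\gamma(D_h)=h$ include a nonzero $W_0$-orbit, which spans $V$ because $R$ is irreducible. By the Lemma, $[D,D_\mu]=0$.

*Step 2: pass to highest terms.* Suppose $D\ne0$. Let $\lambda$ be a maximal shift of $D$, and let $f\,t(\lambda)$ be the corresponding term. Since $D$ is $W_0$-invariant, $\lambda$ is dominant.

For dominant $\mu\in L'$, let $g_\mu t(\mu)$ be the term of $D_\mu$ with shift $\mu$. Suppose that a shift $\lambda'$ of $D$ and a shift $\mu'$ of $D_\mu$ add up to $\lambda+\mu$. Then $\lambda'-\lambda=\mu-\mu'\ge0$ by (F3), so $\lambda'=\lambda$ and $\mu'=\mu$. The $t(\lambda+\mu)$-term of the equation $[D,D_\mu]=0$ is therefore
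$$[\,f\,t(\lambda),\;g_\mu t(\mu)\,]=0 .$$
By (F2) we have $\gamma(g_\mu t(\mu))=\xi^\mu$, and the dominant $\mu\in L'$ span $V$. The Lemma gives $\gamma(f\,t(\lambda))\neq0$. So $\lambda$ is a dominant exponent of $\gamma(D)$, contradicting $(*)$.

This proves $\mathcal C=\{D_p:p\in A_0'\}$. In the sequence
$$A_0'\xrightarrow{\;p\mapsto p(Y)\;}A_0'(Y)\xrightarrow{\;\beta\;}\mathcal C\xrightarrow{\;\gamma\;}A'$$
the first two maps are thus surjective homomorphisms. By (F2), the composite of all three is the inclusion $A_0'\subset A'$. Both isomorphisms follow. ∎

## 4. Proofs of the standard properties

Properties (F1)–(F3) belong to the basic theory of Cherednik's operators; see [Ch] and [M, §4.4]. The proof in [LS] also uses (F1) and (F2). We include proofs for completeness.

**Proof of (F1).** Since $T_i-\tau_i=c_i(s_i-1)$, the field $\mathcal Q^{W_0}$ is the common kernel in $\mathcal Q$ of the operators $T_i-\tau_i$ for $1\le i\le n$. For $p\in A_0'$, the operator $p(Y)$ therefore preserves $\mathcal Q^{W_0}$. By the definition of $\beta$, it acts there as $D_p$. Hence the identities
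$$wD_pw^{-1}=D_p\quad(w\in W_0),\qquad D_pD_{p'}=D_{pp'}$$
hold on $\mathcal Q^{W_0}$. The $t(\lambda)$ restrict to distinct field embeddings $\mathcal Q^{W_0}\to\mathcal Q$, as one sees on the $M_\nu$. By Dedekind's lemma these embeddings are linearly independent over $\mathcal Q$. So the identities hold in $\mathbb D$. ∎

**Proof of (F2).** Let $\nu\in L$ be dominant, so that $W_0\nu\subset\nu-Q_+$. For $D=\sum f_\lambda t(\lambda)\in\mathbb D$, the coefficient of $z^\nu$ in the expansion of $DM_\nu$ is
$$\sum_\lambda\operatorname{ct}(f_\lambda)\,q^{-\langle\lambda,\nu\rangle}=\gamma(D)(-\nu-\rho).$$
Since $D_pM_\nu=p(Y)M_\nu$, triangularity shows that $\gamma(D_p)-p$ vanishes at every point $-\nu-\rho$. The functions $\nu\mapsto q^{-\langle\lambda,\nu\rangle}$ are distinct characters of the monoid of dominant $\nu\in L$, so they are linearly independent. Hence $\gamma(D_p)=p$. ∎

**Proof of (F3).** Let $\lambda\in W_0\mu$, and take a reduced expression $t(\lambda)=\omega s_{i_1}\cdots s_{i_\ell}$. For all $u\in W$ we have $T_{u\omega}=T_u\omega$ and $T_{us_i}=T_uT_i^{\pm1}$. Therefore
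$$Y^\lambda=T_{t(\eta)}^{-1}T_{t(\eta)t(\lambda)}=\omega\,T_{i_1}^{\pm1}\cdots T_{i_\ell}^{\pm1}.$$
Since $T_i^{\pm1}\in\mathcal R+\mathcal Rs_i$, this is an $\mathcal R$-linear combination of elements $w$ that lie below $t(\lambda)$ in the Bruhat order. It suffices to show that, for each such $w$, the point $w(0)$ lies in the convex hull $K$ of $W_0\mu$.

This holds for $w=t(\lambda)$. One descends in the Bruhat order by steps $u\mapsto su$, where $s$ is the reflection in an affine root hyperplane separating the fundamental alcove from its image under $u$ [H, Chapters 4–5]. Put $y=u(0)$. Since $0$ lies in the closed fundamental alcove, the hyperplane can be written as $\langle\alpha,\cdot\rangle=j$ with $\alpha\in R$ and $0\le j\le\langle\alpha,y\rangle$. Then
$$s(y)=y-(\langle\alpha,y\rangle-j)\,\alpha^\vee$$
lies on the segment from $y$ to $s_\alpha y$. So $y\in K$ implies $s(y)\in K$. ∎

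## 5. Arbitrary rational coefficients

This section is not needed for Theorem 1. It shows that the restriction in [LS] to coefficients in $\mathcal R$ is automatic.

**Theorem 2.** *Let $h\in A_0'$ be nonconstant. Let $D=\sum_{\lambda\in L'}f_\lambda t(\lambda)$ be a finite sum with $f_\lambda\in\mathcal Q$. If $D$ is $W_0$-invariant and commutes with $D_h$, then $D=D_p$ for some $p\in A_0'$.*

*Proof.* Choose $v$ in the open dominant chamber such that $x\mapsto\langle x,v\rangle$ is injective on $L$. Consider the formal series $\sum_{x\in L}b_xz^{-x}$ that have, for each $N$, only finitely many nonzero terms with $\langle x,v\rangle\le N$. They form a field: to invert a nonzero series, factor out its first term and use a geometric series. So $\mathcal Q$ embeds in this field, compatibly with translations and with the expansions of elements of $\mathcal R$.

Let $\mathcal O\subset\mathcal Q$ be the ring of functions whose expansions involve only $x$ with $\langle x,v\rangle\ge0$. It contains $\mathcal R$ and is stable under translations, and $\operatorname{ct}$ is multiplicative on it. Hence $\gamma$ extends to a homomorphism on difference operators with coefficients in $\mathcal O$.

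The proof of the Lemma now applies to any nonzero operator with coefficients in $\mathcal Q$, on choosing $x$ to minimize $\langle x,v\rangle$ subject to $d_x\ne0$. The conclusion $x=0$ says that the operator has coefficients in $\mathcal O$ and has nonzero image under $\gamma$. In particular, $\gamma$ is defined on every operator with rational coefficients that commutes with $D_h$. The proof of Theorem 1 then applies word for word. ∎
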